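\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lm}{L^m(\Omega)}

\begin{document}
\title{\bf Strong well-posedness and Sobolev flows for SDEs with critical Lebesgue--H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\hrulefill}
\vskip1mm\noindent{\bf Abstract} We consider stochastic differential equations with additive fractional Brownian noise of Hurst index $H$ and drift in $L^q([0,T];\cC^\alpha(\R^d))$, $q\in(1,2)$, on the scaling-critical line $\alpha=1-(1-1/q)/H$. For Brownian motion this is the case $q=2/(1+\alpha)$. Well-posedness was known above this line, and counterexamples were known below it. We prove strong existence and path-by-path uniqueness on the line itself, with no smallness or Dini condition, distributional drifts included. The solutions form a flow of homeomorphisms of class $W^{1,m}_{\rm loc}$ for every finite $m$, and an example shows that $m=\infty$ cannot be reached. When $\alpha>0$, strong existence and pathwise uniqueness extend to all Lorentz spaces $L^{q,r}$ in time with $r<\infty$. The proofs merge stochastic sewing and the It\^o--Tanaka trick into one scale-invariant estimate.
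\vskip1mm\noindent{\hrulefill}

\section{Introduction}\label{sec1}
Fix a time horizon $T>0$. This paper deals with the well-posedness of the stochastic differential equation (SDE) in $\R^d$
\begin{equation}\label{sde}
dX_t=b(t,X_t)dt+dB_t,\quad t\in(0,T],\qquad X_0=x\in\R^d,
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,\infty)\setminus\mathbb N$, and $b$ belongs to a Lebesgue--H\"older space $L^q([0,T];\cC^\alpha)$. Standard Brownian motion is the case $H=1/2$, and our results are new in that case too.

For Brownian noise, the theory of irregular drifts starts with Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}, who treated bounded measurable $b$. Davie \cite{Dav} strengthened their uniqueness statement to path-by-path uniqueness, and Flandoli, Gubinelli and Priola \cite{FGP} constructed flows of diffeomorphisms for H\"older drifts. Krylov and R\"ockner \cite{KR} covered $b\in L^q_tL^p_x$ with $2/q+d/p<1$. The critical equality for these spaces needed new methods and was reached much later, see \cite{BFGM,Kry,RZ}. For fractional noise we refer to Nualart and Ouknine \cite{NO}, Catellier and Gubinelli \cite{CG} and L\^e \cite{Le}, and to Butkovsky, L\^e and Matsuda \cite{BLM} for recent results on subcritical integrable drifts.

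We turn to Lebesgue--H\"older drifts. The rescaling that preserves the law of $B$ sends $b$ to $\lambda^{1-H}b(\lambda t,\lambda^Hx)$. It leaves the homogeneous $L^q_t\cC^\alpha_x$ seminorm unchanged exactly when
\begin{equation}\label{crit}
\alpha=1-\frac1H\Big(1-\frac1q\Big).
\end{equation}
For $q\in(1,2]$ and $\alpha$ larger than this value, Galeati and Gerencs\'er \cite{GG} proved strong existence and path-by-path uniqueness, and constructed a flow of diffeomorphisms. For $H<1$ and $\alpha>-1$ smaller than this value, they gave examples in which even uniqueness in law fails. In the Brownian subcritical range $q>2/(1+\alpha)$, well-posedness was also obtained by Wei, Hu and Yuan \cite{WHY} through the Kolmogorov equation. In the same range Wei, Hu, Lv and Yuan \cite{WHLY} combined the It\^o--Tanaka trick with stochastic sewing along the control $\int_s^t\|b(r)\|_\alpha^qdr$. They derived rates for the Euler--Maruyama method and the convergence of Picard's iteration.

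Much less is known on the line \eqref{crit}. For $H=1/2$, Wei, Wang, Lv and Duan \cite{WWLD} obtained strong solutions and a flow of homeomorphisms under an additional Dini condition in space. They also describe an earlier result which requires a stronger, Lorentz-type, integrability in time; see also the account in \cite{TW}. As far as we know, the question for the space $L^q([0,T];\cC^\alpha)$ itself, with $q\in(1,2)$, has remained open for every $H$.

Here we answer it in the affirmative. We start from the idea of \cite{WHLY} of using sewing together with the It\^o--Tanaka trick. In that paper the two tools act on different error terms. We apply It\^o's formula inside each step of the sewing procedure, and this removes the need for a subcritical margin.

\subsection{Setup and notation}\label{sec1.1}

$\bullet$ Throughout, $H\in(0,\infty)\setminus\mathbb N$, $q\in(1,2)$, and $\alpha<1$ is given by \eqref{crit}. We put
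\[
\theta:=1-1/q=H(1-\alpha)\in(0,1/2).
\]
We fix $\gamma\in(1/2,1/q)$, and $\rho\in(1,q)$ so close to $q$ that $\beta:=H+1/q-1/\rho>0$. Constants $C$ may vary from line to line and may always depend on $d,H,q,T$. The open ball of radius $R$ about the origin is $U_R$. For a path $Z$ we write $Z_{s,t}=Z_t-Z_s$.

$\bullet$ For $a\in\R$, $\cC^a$ is the Besov space $B^a_{\infty,\infty}(\R^d)$, with norm $\|\cdot\|_a$. For $a\in(0,1)$ it consists of the bounded $a$-H\"older functions. The supremum norm is $\|\cdot\|_\infty$. The same notation is used for vector and matrix fields. We write $b\in L^q([0,T];\cC^\alpha)$ if $t\mapsto b(t)$ is measurable as a distribution and $\|b(\cdot)\|_\alpha\in L^q(0,T)$; the norm is $\|b\|_{q,\alpha}$.

$\bullet$ Let $\cP_t=e^{t\Delta/2}$. It is a contraction on $\cC^a$. For $t>0$ in a bounded range and integers $i\geq0$ with $i>a$, one has (see \cite[Chapter 2]{BCD})
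\begin{equation}\label{heat}
\|\nabla^i\cP_th\|_\infty\le Ct^{\frac{a-i}2}\|h\|_a,\qquad \|\cP_th\|_{a+1}\le Ct^{-\frac12}\|h\|_a,\qquad \|\nabla h\|_{a-1}\le C\|h\|_a .
\end{equation}
We set $b_\sigma(t)=\cP_{\sigma^2}b(t)$ for $\sigma\in(0,1]$.

$\bullet$ For $H\in(0,1)$ we use the representation
\[
B_t=c_H\int_{-\infty}^t\big[(t-u)^{H-\frac12}-1_{\{u<0\}}|u|^{H-\frac12}\big]dW_u
\]
with a two-sided Brownian motion $W$. For $H>1$, $B$ is the time integral from $0$ of the process with index $H-1$. In all cases
\begin{equation}\label{fbm}
B_t=\bar B_t+c_H\int_0^t(t-u)^{H-\frac12}dW_u,
\end{equation}
where $c_H>0$ and $\bar B$ depends only on $\{W_u\}_{u\le0}$. An \emph{adapted} solution is one adapted to a filtration $\{\cF_t\}$, satisfying the usual conditions, for which $W$ is a Brownian motion and $\bar B$ is $\cF_0$-measurable. We write $\E^s=\E[\,\cdot\,|\cF_s]$. If $Y'$ is $\cF_s$-measurable, then
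\begin{equation}\label{best}
\|Y-\E^sY\|_{\Lm}\le2\|Y-Y'\|_{\Lm}.
\end{equation}

$\bullet$ A control is a continuous superadditive function $\varpi(s,t)\ge0$ of $s\le t$ which vanishes on the diagonal. We use Young's sewing estimate (see \cite[Chapter 6]{FV}): if $|\Xi(s,t)-\Xi(s,u)-\Xi(u,t)|\le\varpi(s,t)^\kappa$ for all $s\le u\le t$ and some $\kappa>1$, then every Riemann sum of $\Xi$ over $[s,t]$ differs from $\Xi(s,t)$ by at most $C(\kappa)\varpi(s,t)^\kappa$.

$\bullet$ Given a path of $B$, a continuous function $Y$ on a compact interval $I\subset[0,T]$ is a \emph{solution} if $\psi=Y-B$ has finite $p$-variation for some $p<2$ and
\begin{equation}\label{sol}
\psi_t-\psi_s=\lim_{\sigma\to0}\int_s^tb_\sigma(r,Y_r)dr\quad\text{for all }s<t\text{ in }I.
\end{equation}
Suppose that $b$ is continuous in $x$ and $\|b(\cdot)\|_\infty$ is integrable, as is the case when $\alpha>0$. Then \eqref{sol} is the ordinary integral equation, and the condition on the variation holds automatically. For $\alpha\le0$ the limit is the nonlinear Young integral used in \cite{CG,GG}; see Step 3 of Section \ref{sec3}.

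\subsection{Main results}\label{sec1.2}
Our first theorem settles the critical case.

\begin{theorem}\label{the1.1}
Let $q\in(1,2)$, let $\alpha$ be given by \eqref{crit}, and let $b\in L^q([0,T];\cC^\alpha)$. There is a random field $X_t(x)$, adapted to the completed filtration of $B$, such that the following statements hold on one event of probability one.

(i) $X$ is continuous on $[0,T]\times\R^d$, and for every $x$ the path $t\mapsto X_t(x)$ is a solution of \eqref{sde}.

(ii) Every $X_t$ is a homeomorphism of $\R^d$, and for all $m\in[2,\infty)$ and $R>0$,
\[
\sup_{0\le t\le T}\Big(\|X_t\|_{W^{1,m}(U_R)}+\|X_t^{-1}\|_{W^{1,m}(U_R)}\Big)<\infty .
\]

(iii) Every solution $Y$ on an interval $I\subset[0,T]$ satisfies $Y_t=X_t(X_s^{-1}(Y_s))$ for all $s,t\in I$.

\noindent In particular, strong existence and path-by-path uniqueness hold for \eqref{sde}. In addition,
\begin{equation}\label{mom}
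\E\sup_{0\le t\le T}\int_{\R^d}\frac{|\nabla X_t(x)|^m}{(1+|x|)^{d+1}}dx\le C(d,H,q,T,m,\|b\|_{q,\alpha}).
\end{equation}
\end{theorem}

\begin{remark}\label{rem1.2}
(a) Take $H=1/2$, $\alpha\in(0,1)$ and any $q>1$. Together with the examples in \cite{GG}, the theorem shows that \eqref{sde} is strongly well-posed for all $b\in L^q([0,T];\cC^\alpha)$ if and only if $q\ge2/(1+\alpha)$.

(b) Our proof requires $q<2$. For $H=1/2$ and $q>2$ the critical $\alpha$ is negative, and at negative regularity pathwise uniqueness can fail even for drifts that are bounded in time \cite{HR}.

(c) If $\alpha>0$, then (i)--(iii) extend to growing drifts. It suffices that $\chi b\in L^q([0,T];\cC^\alpha)$ for all $\chi\in C_c^\infty(\R^d)$, and that $|b(t,x)|\le h(t)(1+|x|)$ with $h\in L^1(0,T)$. Indeed, for a fixed path of $B$, Gr\"onwall's inequality confines all solutions that meet a given bounded set to one ball. The same ball works for all cut-offs $\chi b$ with $0\le\chi\le1$. One then applies the theorem to a sequence of cut-offs.
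\end{remark}

In the subcritical range the flow is continuously differentiable \cite{GG}. This property is lost on the critical line, so the restriction $m<\infty$ in (ii) is necessary.

\begin{theorem}\label{the1.3}
Let $d=T=1$ and
\begin{equation}\label{ex}
b(t,x)=\frac{t^{H-1}}{\log(e/t)}\sin\Big(\frac{x}{t^H}\Big).
\end{equation}
Then $b$ satisfies the assumptions of Theorem \ref{the1.1} for every $q\in(1,2)$. With $c_0=\E\cos B_1>0$, almost surely
\[
\frac{X_1(x)-X_1(0)}{x}=\Big(\log\frac1x\Big)^{c_0+o(1)}\quad\text{as }x\downarrow0.
\]
\end{theorem}

For H\"older drifts, the time integrability can be weakened further without leaving the critical scaling.

\begin{theorem}\label{the1.4}
Let $q\in(1,2)$ and suppose that the exponent $\alpha$ in \eqref{crit} is positive. Assume that
\begin{equation}\label{weak}
\lim_{\lambda\to\infty}\lambda^q\,\big|\{t\in[0,T]:\|b(t)\|_\alpha>\lambda\}\big|=0 .
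\end{equation}
Then for every $x\in\R^d$ equation \eqref{sde} has a strong solution, and every adapted solution coincides with it almost surely.
\end{theorem}

Condition \eqref{weak} holds whenever $\|b(\cdot)\|_\alpha$ lies in a Lorentz space $L^{q,r}(0,T)$ with $r<\infty$.

\subsection{Outline of the proof strategies}\label{sec1.3}
As in \cite{GG}, we regard the equation for $\nabla X$ as a linear Young equation driven by $L_t=\int_0^t\nabla b(r,X_r)dr$. The task is to bound $L$ by the critical norm of $b$. Write $X=B+\varphi$ and $g=\nabla b$. The sewing arguments of \cite{GG} and \cite[Section 4]{WHLY}, which build on \cite{Le,Ger}, approximate $g(r,X_r)$ by
\[
\E^ug(r,B_r+\E^u\varphi_r),
\]
where the base point $u$ is moved towards $r$ through dyadic scales. The contributions of the scales are added by the triangle inequality, so each must gain a positive power of the mesh. In \cite{WHLY} this power is $(1+\alpha)/2-1/q$, which is zero in our setting.

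We keep these approximations, but split each change of base point into two parts. The first part updates the noise. By It\^o's formula it is a stochastic integral against $W$. For deterministic $\varphi$ this is the fractional It\^o--Tanaka formula of \cite{CDR,GGu}. All scales then combine into a single stochastic integral. Its quadratic variation is bounded by a multiple of
\[
\int_\R\Big(\int_s^t1_{\{r>u\}}\frac{\|b(r)\|_\alpha}{(r-u)^{1/2+\theta}}dr\Big)^2du\le C\Big(\int_s^t\|b(r)\|_\alpha^qdr\Big)^{\frac2q}.
\]
This is the Hardy--Littlewood--Sobolev inequality at exactly the critical exponent. The second part updates the prediction of $\varphi$. We bound it by local $L^\rho$ averages of $\|b(\cdot)\|_\alpha$ with $\rho<q$, and sum over the scales by Hedberg's maximal function argument \cite{Hed}.

There remains the contribution of the first base point, which is of size $\int_0^T\|b(r)\|_\alpha r^{-\theta}dr$. This integral can be infinite, and Theorem \ref{the1.3} shows that the divergence is real. We avoid it by starting the noise at time $-1$, before the drift acts. This only translates the initial point by a random vector, which does no harm to Sobolev norms. Uniqueness then follows from the regularity of the inverse flow by an argument of Shaposhnikov \cite{Sha}.

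For Theorem \ref{the1.4} we discard the times at which $\|b(t)\|_\alpha$ exceeds a level $\lambda$. This costs $\lambda^{1-q}$, whereas the stability constant grows only like $\lambda^{o(1)}$ in probability.

\section{Useful lemmas}\label{sec2}
Let $S\in\{-1,0\}$. We call a continuous process $\{G_t\}_{t\in[0,T]}$ \emph{admissible from time $S$} if, for some filtration $\{\cF_t\}_{t\ge S}$ and some $\cF_t$-Brownian motion $W$,
\[
G_t=\bar G_t+\int_S^tk(t,u)dW_u .
\]
Here $\bar G$ is an $\cF_S$-measurable process, and $k$ is a deterministic scalar Borel kernel such that
\begin{equation}\label{adm}
|k(t,u)|\le C(t-u)^{H-\frac12},\qquad v(u,t):=\int_u^tk(t,z)^2dz\ge C^{-1}(t-u)^{2H},\qquad S\le u<t .
\end{equation}
We then write $G^u_t=\bar G_t+\int_S^uk(t,z)dW_z$. By \eqref{fbm}, $B$ is admissible from time $0$.

\begin{lemma}\label{lem2.1}
On an extension of the probability space there is a Gaussian vector $\zeta$ such that $\{B_t+\zeta\}_{t\in[0,T]}$ is admissible from time $-1$.
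\end{lemma}
\begin{proof}
If $H<1$, take $\zeta=c_H\int_{-1}^0|u|^{H-1/2}dW_u$ and the filtration generated by the past increments of $W$. Then $k(t,u)=c_H(t-u)^{H-1/2}$ for all $u\in[-1,t)$.

If $H>1$, define $\zeta$ by the same formula with an independent Brownian motion $W'$. Put $\bar B$ into $\cF_{-1}$, and use the increments of $W'$ on $[-1,0]$ and those of $W$ afterwards. For $u\ge0$ the kernel is that of \eqref{fbm}. For $u<0$ we have $k(t,u)=c_H|u|^{H-1/2}\le c_H(t-u)^{H-1/2}$ and $v(u,t)=c_H^2(t^{2H}+|u|^{2H})/(2H)$. Hence \eqref{adm} holds.
\end{proof}

In the next three lemmas $G$ is admissible from time $S$, and $\varphi$ is a bounded continuous adapted process on $[0,T]$. For $m\ge2$ we set
\[
D_m(s,t)=\|\varphi_t-\E^s\varphi_t\|_{\Lm},\qquad S\le s<t\le T,\quad t>0 .
\]
Conditional expectations are taken in jointly measurable versions, obtained by optional projection. The following decomposition replaces the stochastic sewing lemma.

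\begin{lemma}\label{lem2.2}
Let $g\in L^1([0,T];C_b^1(\R^d))$ satisfy $\|g(r)\|_a\le\ell(r)$ for some $a<1$. Fix $S\le s<t\le T$ with $t>0$, and put $h_j=2^{-j}(t-s)$ and $r_j=(r-h_j)\vee s$. For almost every $r\in(s\vee0,t]$,
\begin{equation}\label{dec}
g(r,G_r+\varphi_r)=\cP_{v(s,r)}g(r,G_r^s+\E^s\varphi_r)+M(r)+e(r)\quad\text{a.s.},
\end{equation}
where
\begin{equation}\label{ebound}
\|e(r)\|_{\Lm}\le C\ell(r)\sum_{j\ge0}h_j^{(a-1)H}D_m(r_j,r)
\end{equation}
and, for every interval $I\subset[s\vee0,t]$,
\begin{equation}\label{Mbound}
\Big\|\int_IM(r)dr\Big\|_{\Lm}\le C\sqrt m\Big[\int_s^t\Big(\int_I1_{\{r>u\}}\ell(r)(r-u)^{aH-\frac12}dr\Big)^2du\Big]^{\frac12}.
\end{equation}
The constants do not depend on $m\ge2$.
\end{lemma}
\begin{proof}
Fix $r$ with $g(r)\in C_b^1$, and let $\Gamma(u,y)=\cP_{v(u,r)}g(r,G^u_r+y)$. Since $r_0=s$, the first term on the right of \eqref{dec} is $\Gamma(r_0,\E^{r_0}\varphi_r)$. By \eqref{best} and the continuity of $\varphi$, we have $\E^{r_j}\varphi_r\to\varphi_r$ in $L^2(\Omega)$. Therefore $\Gamma(r_j,\E^{r_j}\varphi_r)\to g(r,G_r+\varphi_r)$ in $L^2(\Omega)$.

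Apply It\^o's formula in $u$ on $[r_j,r_{j+1}]$, with $y=\E^{r_j}\varphi_r$ fixed. The terms of finite variation cancel because $\partial_uv(u,r)=-k(r,u)^2$. We obtain
\[
\Gamma(r_{j+1},\E^{r_{j+1}}\varphi_r)-\Gamma(r_j,\E^{r_j}\varphi_r)=\int_{r_j}^{r_{j+1}}\xi(u,r)dW_u+e_j(r),
\]
where
\begin{align*}
\xi(u,r)&=k(r,u)\nabla_y\Gamma(u,\E^{r_j}\varphi_r)\quad\text{for }u\in(r_j,r_{j+1}],\\
e_j(r)&=\Gamma(r_{j+1},\E^{r_{j+1}}\varphi_r)-\Gamma(r_{j+1},\E^{r_j}\varphi_r).
\end{align*}
By \eqref{heat} and \eqref{adm}, $|\nabla_y\Gamma(u,y)|\le C\ell(r)(r-u)^{(a-1)H}$. Hence
\[
|\xi(u,r)|\le C\ell(r)(r-u)^{aH-\frac12},\qquad\text{and also}\qquad\int_s^r|\xi(u,r)|^2du\le C\|\nabla g(r)\|_\infty^2 .
\]
The second bound shows that $M(r)=\int_s^r\xi(u,r)dW_u$ is well defined. Consequently $e(r)=\sum_je_j(r)$ converges in $L^2(\Omega)$, and \eqref{dec} holds. The same bound justifies the stochastic Fubini theorem:
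\[
\int_IM(r)dr=\int_s^t\Big(\int_I1_{\{r>u\}}\xi(u,r)dr\Big)dW_u .
\]
Now \eqref{Mbound} follows from the first bound and the Burkholder--Davis--Gundy inequality, whose constant is $O(\sqrt m)$ for continuous martingales.

If $r_{j+1}=s$, then $e_j(r)=0$. Otherwise $r-r_{j+1}=h_j/2$, and so
\[
|e_j(r)|\le C\ell(r)h_j^{(a-1)H}\big|\E^{r_{j+1}}(\varphi_r-\E^{r_j}\varphi_r)\big| .
\]
Conditional Jensen's inequality gives \eqref{ebound}.
\end{proof}

From now on $f:[0,T]\to[1,\infty)$ is a measurable function, extended by zero to $\R$. We write
\[
\langle f\rangle_{s,t}=\Big(\frac1{t-s}\int_s^tf(r)^\rho dr\Big)^{\frac1\rho},\qquad F(r)=\sup_{s<r}\,\langle f\rangle_{s,r}.
\]
Then $F\ge f$ almost everywhere. Since $\rho<q$, the maximal theorem \cite[Chapter I]{Ste} gives $\|F\|_{L^q}\le C\|f\|_{L^q}$. We shall need the following property of $\varphi$: for all $m\ge2$ and all $S\le s<t\le T$ with $t>0$,
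\begin{equation}\label{D}
D_m(s,t)\le K\sqrt m\,(t-s)^\beta\|f\|_{L^\rho(s,t)}=K\sqrt m\,(t-s)^{H+\frac1q}\langle f\rangle_{s,t}.
\end{equation}
It is a critical counterpart of \cite[Lemma 2.1]{GG} and \cite[Lemma 2.4]{WHLY}.

\begin{lemma}\label{lem2.3}
Let $f\in L^q(0,T)$. Let $c$ be a vector field, of class $C^1$ in space, such that $\|c(t)\|_\alpha\le f(t)$ and $\|c(t)\|_\infty+\|\nabla c(t)\|_\infty\le K_0f(t)$ for some $K_0$. Then the solution of
\[
\varphi_t=x+\int_0^tc(r,G_r+\varphi_r)dr
\]
satisfies \eqref{D} with a constant $K=K(d,H,q,T,\|f\|_{L^q})$, which is independent of $K_0$ and $x$.
\end{lemma}
\begin{proof}
Fix $m$ and define the nondecreasing function
\[
\cN(t)=\sup\Big\{\frac{D_m(s,r)}{(r-s)^\beta\|f\|_{L^\rho(s,r)}}:\ S\le s<r\le t,\ r>0\Big\}.
\]
We first check that $\cN(T)<\infty$. Use \eqref{best} with the $\cF_s$-measurable variable $\varphi_{s\vee0}+\int_{s\vee0}^tc(r,G_r^s+\E^s\varphi_r)dr$. This gives
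\[
D_m(s,t)\le2K_0\int_{s\vee0}^tf(r)\big[C\sqrt m(r-s)^H+D_m(s,r)\big]dr .
\]
By Gr\"onwall's inequality, $D_m(s,t)\le C(K_0,m,f)(t-s)^H\int_s^tf(r)dr$. Since $H+1-1/\rho\ge\beta$, H\"older's inequality shows that $\cN(T)$ is finite.

Next apply Lemma \ref{lem2.2} with $g=c$, $a=\alpha$, $\ell=f$ and $I=[s\vee0,t]$. The first term on the right of \eqref{dec} is $\cF_s$-measurable, so
\begin{equation}\label{split}
D_m(s,t)\le2\Big\|\int_IM(r)dr\Big\|_{\Lm}+2\int_I\|e(r)\|_{\Lm}dr .
\end{equation}
Define $\rho_1\in(1,2)$ by $1/\rho_1=3/2-1/\rho$. Then $\alpha H-1/2+1/\rho_1=\beta>0$, so the function $z^{\alpha H-1/2}$ has norm $C(t-s)^\beta$ in $L^{\rho_1}(0,t-s)$. By \eqref{Mbound} and Young's convolution inequality, the first term in \eqref{split} is at most $C\sqrt m(t-s)^\beta\|f\|_{L^\rho(s,t)}$.

For the second term put $f_j(r)=\|f1_{[s,t]}\|_{L^\rho(r-h_j,r)}$. Then $D_m(r_j,r)\le\cN(r)h_j^\beta f_j(r)$. Moreover,
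\[
\|f_j\|_{L^\infty(\R)}\le\|f\|_{L^\rho(s,t)},\qquad\|f_j\|_{L^\rho(\R)}=h_j^{1/\rho}\|f\|_{L^\rho(s,t)} .
\]
Since $1/\theta>\rho$, interpolation gives $\|f_j\|_{L^{1/\theta}(\R)}\le h_j^\theta\|f\|_{L^\rho(s,t)}$. The exponents $q$ and $1/\theta$ are conjugate, and $(\alpha-1)H=-\theta$. Thus \eqref{ebound} yields
\[
\int_I\|e(r)\|_{\Lm}dr\le C\sum_{j\ge0}h_j^{\beta-\theta}\int_If(r)\cN(r)f_j(r)dr\le C(t-s)^\beta\|f\|_{L^\rho(s,t)}\|f\cN\|_{L^q(0,t)} .
\]
Inserting both bounds in \eqref{split}, we get
\[
\cN(t)^q\le Cm^{\frac q2}+C\int_0^tf(r)^q\cN(r)^qdr .
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem2.4}
Suppose that $\langle f\rangle_{s,t}\le K(t-s)^{-1/q}$ for all $s<t$, and that $\varphi$ satisfies \eqref{D}. Let $g\in L^1([0,T];C_b^1(\R^d))$ satisfy $\|g(r)\|_{\alpha-1}\le\ell(r)$, and set
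\begin{equation}\label{w}
w(s,t)=\int_s^t\big[\ell(r)^q+\ell(r)(r-S)^{-\theta}+\ell(r)F(r)^{q-1}\big]dr .
\end{equation}
Then for all $m\ge2$ and $0\le s<t\le T$,
\begin{equation}\label{key}
\Big\|\int_s^tg(r,G_r+\varphi_r)dr\Big\|_{\Lm}\le C(K)\sqrt m\,\big[w(s,t)^{\frac1q}+w(s,t)\big].
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem2.2} on the whole interval $[S,T]$ with $a=\alpha-1$, so that $aH=-\theta$. We integrate the three terms of \eqref{dec} over $I=[s,t]$.

By \eqref{heat} and \eqref{adm}, the first term is bounded by $C\ell(r)(r-S)^{-\theta}$.

We have $1<q<2$ and $1/q+(1/2+\theta)=3/2$. By the Hardy--Littlewood--Sobolev inequality \cite[Chapter V]{Ste}, convolution with $|z|^{-1/2-\theta}$ is therefore bounded from $L^q(\R)$ to $L^2(\R)$. Hence \eqref{Mbound} gives
\[
\Big\|\int_s^tM(r)dr\Big\|_{\Lm}\le C\sqrt m\,\|\ell\|_{L^q(s,t)} .
\]

Finally, since $\beta>0$, \eqref{D} implies $D_m(r_j,r)\le K\sqrt m\,h_j^{H+1/q}\langle f\rangle_{r-h_j,r}$. The last average is at most $F(r)$, and also at most $Kh_j^{-1/q}$. As $1/q-\theta=1-2\theta>0$, \eqref{ebound} gives
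\[
\|e(r)\|_{\Lm}\le C\sqrt m\,\ell(r)\sum_{j\ge0}\min\big\{h_j^{1-2\theta}F(r),\,h_j^{-\theta}\big\}.
\]
Split the sum at $h_j=F(r)^{-q}$. Both parts are geometric, and $1-q(1-2\theta)=q\theta=q-1$. So the sum is at most $CF(r)^{q-1}$, and \eqref{key} follows.
\end{proof}

The last lemma is a standard combination of Kolmogorov's criterion with the estimate for linear Young equations; compare \cite[Appendices A and B]{GG}. We include the proof because the dependence on $w(0,T)$ matters in Section \ref{sec5}. Let $w(s,t)$ be the integral over $[s,t]$ of a positive integrable function, and put
\[
[Z]_{w,I}=\sup_{s<t\text{ in }I}\frac{|Z_{s,t}|}{w(s,t)^\gamma},\qquad[Z]_w=[Z]_{w,[0,T]},\qquad|Z|_w=\sup_{0\le t\le T}|Z_t|+[Z]_w .
\]
We call $Z$ \emph{$w$-Lipschitz} if $|Z_{s,t}|/w(s,t)$ is bounded.

\begin{lemma}\label{lem2.5}
Let $L$ be a process with $w$-Lipschitz paths such that
\[
\|L_{s,t}\|_{\Lm}\le K\sqrt m\,[w(s,t)^{1/q}+w(s,t)]\quad\text{for all }s<t\text{ and }m\ge2 .
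\]
Then there is a random variable $N\ge1\vee[L]_w$ with
\begin{equation}\label{N}
\|N\|_{\Lm}\le C(K)\,m^{\frac1{2\gamma}}\,(1+w(0,T)),\qquad m\ge2 .
\end{equation}
If $L$ takes values in $\R^{d\times d}$ and $V$ is $w$-Lipschitz, then the solution of $dZ=(dL)Z+dV$ satisfies
\begin{equation}\label{lin}
|Z|_w\le e^{CN}\big(|Z_0|+[V]_w\big).
\end{equation}
In particular, the fundamental matrix $J$ of this equation satisfies $|J|_w+|J^{-1}|_w\le e^{CN}$.
\end{lemma}
\begin{proof}
Divide $[0,T]$ into at most $1+w(0,T)$ intervals $I_i$ with $w(I_i)\le1$. Dyadic chaining in the time scale $w(0,\cdot)$ gives
\[
\big\|[L]_{w,I_i}\big\|_{\Lm}\le CK\sqrt m\sum_{l\ge0}2^{l(\gamma+\frac1m-\frac1q)}\le CK\sqrt m
\]
for $m\ge2/(1/q-\gamma)$. The final bound extends to all $m\ge2$ by monotonicity. Therefore $N=\sum_i\big(1+[L]_{w,I_i}^{1/\gamma}\big)$ satisfies \eqref{N} and dominates $[L]_w$.

Let $I=[s,t]\subset I_i$. The seminorm $[Z]_{w,I}$ is finite because $Z$ is $w$-Lipschitz. Young's estimate gives
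\[
[Z]_{w,I}\le[L]_{w,I_i}|Z_s|+[V]_w+C_1[L]_{w,I_i}w(I)^\gamma[Z]_{w,I}
\]
with $C_1=C_1(\gamma)\ge1$. Suppose that $C_1(1+[L]_{w,I_i})w(I)^\gamma\le1/2$. Then
\[
[Z]_{w,I}\le2[L]_{w,I_i}|Z_s|+2[V]_w,\qquad\sup_I|Z|\le2|Z_s|+[V]_w .
\]
At most $CN$ such intervals cover $[0,T]$, and iteration gives \eqref{lin}. The transpose of $J^{-1}$ solves the linear equation driven by $-L^\top$, to which the same bound applies.
\end{proof}

Since $1/(2\gamma)<1$, \eqref{N} and the exponential series show that
\begin{equation}\label{expN}
\E e^{\lambda N}\le C(\lambda,K,w(0,T))\quad\text{for every }\lambda>0 .
\end{equation}

\section{Proof of Theorem \ref{the1.1}}\label{sec3}
Let $f(t)=1+\|b(t)\|_\alpha$, and define $w$ by \eqref{w} with $\ell=f$ and $S=-1$. By H\"older's inequality and the maximal theorem,
\[
\langle f\rangle_{s,t}\le\|f\|_{L^q}(t-s)^{-1/q},\qquad w(0,T)\le C\|f\|_{L^q}^q .
\]
For $\sigma\in(0,1]$ define, path by path,
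\[
\Psi^\sigma_t(x)=x+\int_0^tb_\sigma(r,B_r+\Psi^\sigma_r(x))dr,\qquad A^\sigma_t(x)=\int_0^tb_\sigma(r,B_r+x)dr .
\]
For $\sigma$ bounded away from zero, $b_\sigma(t,x)$ and each of its derivatives in $(x,\sigma)$ are bounded by a multiple of $f(t)$. Hence $\Psi_t^\sigma(x)$ and $A_t^\sigma(x)$ are $C^1$ in $(x,\sigma)$, and each $\Psi^\sigma_t$ is a diffeomorphism of $\R^d$. The proof has five steps.

\smallskip
\textbf{Step 1:} To bound the approximations uniformly in $\sigma$. Put
\begin{align*}
\Theta(x,\sigma)={}&|\Psi^\sigma(x)-x|_w+|\nabla\Psi^\sigma(x)|_w+|(\nabla\Psi^\sigma(x))^{-1}|_w+|\partial_\sigma\Psi^\sigma(x)|_w\\
&+|\nabla A^\sigma(x)|_w+|\partial_\sigma A^\sigma(x)|_w .
\end{align*}
Take $\zeta$ from Lemma \ref{lem2.1}. Set $G=B+\zeta$ and $\varphi=\Psi^\sigma(x+\zeta)-\zeta$, so that
\[
\varphi_t=x+\int_0^tb_\sigma(r,G_r+\varphi_r)dr .
\]
By Lemma \ref{lem2.3}, $\varphi$ satisfies \eqref{D} uniformly in $x$ and $\sigma$. The constant process $x$ satisfies \eqref{D} trivially.

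By \eqref{heat}, each of the fields $b_\sigma$, $\nabla b_\sigma$ and $\partial_\sigma b_\sigma=\sigma\Delta\cP_{\sigma^2}b$ has $\cC^{\alpha-1}$ norm at most $Cf(t)$, uniformly in $\sigma$. Lemmas \ref{lem2.4} and \ref{lem2.5} thus apply to their integrals along $G+\varphi$ and along $G+x$. This bounds all moments of the first and the last two terms of $\Theta(x+\zeta,\sigma)$.

For the other terms, let
\[
L_t=\int_0^t\nabla b_\sigma(r,G_r+\varphi_r)dr,\qquad V_t=\int_0^t(\partial_\sigma b_\sigma)(r,G_r+\varphi_r)dr .
\]
The fundamental matrix associated with $L$ is $\nabla\Psi^\sigma(x+\zeta)$. The path $Z=\partial_\sigma\Psi^\sigma(x+\zeta)$ solves $dZ=(dL)Z+dV$ with $Z_0=0$. From \eqref{lin}, \eqref{expN} and the Cauchy--Schwarz inequality we conclude that
\[
\sup_{x,\sigma}\|\Theta(x+\zeta,\sigma)\|_{\Lm}\le C(m,\|b\|_{q,\alpha}),\qquad m\ge2 .
\]

We now remove the shift. The weight $\mu(x)=(1+|x|)^{-d-1}$ satisfies $\mu(x+\zeta)\le(1+|\zeta|)^{d+1}\mu(x)$. A change of variables and the Cauchy--Schwarz inequality give
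\begin{equation}\label{Theta}
\E\int_{\R^d}\Theta(x,\sigma)^m\mu(x)dx\le\int_{\R^d}\E\big[\Theta(x+\zeta,\sigma)^m(1+|\zeta|)^{d+1}\big]\mu(x)dx\le C(m,\|b\|_{q,\alpha}).
\end{equation}
The left-hand side involves only the law of $B$ on $[0,T]$. By Fubini's theorem and Fatou's lemma, almost surely, for every integer $m\ge2$,
\begin{equation}\label{good}
\int_0^1\!\!\int_{\R^d}\Theta(x,\sigma)^m\mu(x)dxd\sigma<\infty,\qquad\liminf_{n\to\infty}\int_{\R^d}\Theta(x,1/n)^m\mu(x)dx<\infty .
\end{equation}
For the rest of the proof we fix a path of $B$ for which \eqref{good} holds. Constants may now depend on this path and on $b$.

\smallskip
\textbf{Step 2:} To pass to the limit. Fix $s<t$. As functions of $(x,\sigma)$, the increments $A^\sigma_{s,t}(x)$ and $\Psi^\sigma_{s,t}(x)=\Psi_t^\sigma(x)-\Psi_s^\sigma(x)$ have gradients bounded by $\Theta(x,\sigma)w(s,t)^\gamma$. Apply Morrey's inequality on $U_R\times(0,1)$ with $m$ large. For every $\eta\in(0,1)$, all $x,y\in U_R$ and all $\sigma,\sigma'\in(0,1]$, we get
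\begin{equation}\label{hol}
|A^\sigma_{s,t}(x)-A^{\sigma'}_{s,t}(y)|+|\Psi^\sigma_{s,t}(x)-\Psi^{\sigma'}_{s,t}(y)|\le C(R,\eta)\big(|x-y|+|\sigma-\sigma'|\big)^\eta w(s,t)^\gamma .
\end{equation}
The function $\Psi^\sigma_{s,t}(x)$ itself is also bounded by $\Theta(x,\sigma)w(s,t)^\gamma$. The Sobolev embedding on unit cubes with $m=2(d+1)$, together with \eqref{good}, therefore gives
\begin{equation}\label{growth}
|\Psi^\sigma_{s,t}(x)|\le C(1+|x|)^{\frac12}w(s,t)^\gamma,\qquad x\in\R^d,\ \sigma\in(0,1].
\end{equation}
By \eqref{hol} with $s=0$, the fields $A^\sigma$ and $\Psi^\sigma$ converge as $\sigma\to0$, locally uniformly on $[0,T]\times\R^d$. Denote the limits by $A=A^0$ and $\Psi=\Psi^0$. Then \eqref{hol} and \eqref{growth} extend to $\sigma=0$. Define
\[
X_t(x)=B_t+\Psi_t(x).
\]
This field is continuous. It is adapted to the completed filtration of $B$, being an almost sure limit of adapted fields.

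\smallskip
\textbf{Step 3:} To identify the equation. Let $\psi$ be a path in $U_R$ such that $|\psi_{s,t}|\le\varpi(s,t)^\nu$, where $\nu\in(1/2,\gamma]$ and $\varpi\ge w$ is a control. Choose $\eta<1$ with $\nu\eta(1+\eta)>1$. For $\Xi(s,t)=A^\sigma_{s,t}(\psi_s)$, \eqref{hol} gives
\[
|\Xi(s,t)-\Xi(s,u)-\Xi(u,t)|=|A^\sigma_{u,t}(\psi_s)-A^\sigma_{u,t}(\psi_u)|\le C\varpi(s,t)^{\nu(1+\eta)} .
\]
For $\sigma>0$ the Riemann sums of $\Xi$ converge to $\int b_\sigma(r,B_r+\psi_r)dr$, because $\psi$ is continuous and $\|\nabla b_\sigma(\cdot)\|_\infty$ is integrable. Young's estimate yields
\begin{equation}\label{young}
\Big|\int_s^tb_\sigma(r,B_r+\psi_r)dr-A^\sigma_{s,t}(\psi_s)\Big|\le C\varpi(s,t)^{\nu(1+\eta)} .
\end{equation}
The constant depends on $R,\nu,\eta$ and $\sup\varpi$, but not on $\sigma$. Summing \eqref{young} over fine partitions shows that the limit in \eqref{sol} exists and equals the limit of the Riemann sums $\sum_iA_{t_i,t_{i+1}}(\psi_{t_i})$.

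By \eqref{growth}, we may apply \eqref{young} to $\psi=\Psi^\sigma(x)$ and to $\psi=\Psi(x)$, with $\nu=\gamma$ and $\varpi=Cw$. Divide $[0,t]$ into $n$ intervals of equal $w$-length. Using \eqref{hol}, we find
\[
\Big|\Psi^\sigma_t(x)-x-\int_0^tb_\sigma(r,X_r(x))dr\Big|\le Cn^{1-\gamma(1+\eta)}+Cn\sup_{r\le T}|\Psi_r^\sigma(x)-\Psi_r(x)|^\eta .
\]
Letting $\sigma\to0$ and then $n\to\infty$ proves \eqref{sol} for $X(x)$. By \eqref{growth}, $\Psi(x)$ has finite $1/\gamma$-variation, and $1/\gamma<2$. This proves (i).

\smallskip
\textbf{Step 4:} To invert the flow. By \eqref{growth}, for every $R$ there is $R'$ such that $(\Psi^\sigma_t)^{-1}(U_R)\subset U_{R'}$ for all $t$ and $\sigma$. The substitution $y=\Psi_t^\sigma(x)$ gives
\[
\int_{U_R}\big|\nabla[(\Psi^\sigma_t)^{-1}](y)\big|^mdy\le\int_{U_{R'}}|(\nabla\Psi_t^\sigma(x))^{-1}|^m|\det\nabla\Psi_t^\sigma(x)|dx\le C\int_{U_{R'}}\Theta(x,\sigma)^{m+d}dx .
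\]
Fix an integer $m>d$. By \eqref{good}, the right-hand side stays bounded along a sequence $\sigma_n\to0$ which does not depend on $t$ or $R$. For each $t$, Morrey's inequality and the Arzel\`a--Ascoli theorem give a subsequence of $(\Psi_t^{\sigma_n})^{-1}$ that converges locally uniformly. Passing to the limit in both composition identities shows that the limit is a two-sided inverse of $\Psi_t$. So $\Psi_t$ is a homeomorphism.

Weak lower semicontinuity bounds $\Psi_t^{-1}$ in $W^{1,m}(U_R)$, uniformly in $t$. It also gives
\[
\sup_{0\le t\le T}\int_{\R^d}|\nabla\Psi_t(x)|^m\mu(x)dx\le\liminf_{n\to\infty}\int_{\R^d}\Theta(x,1/n)^m\mu(x)dx .
\]
Since $m$ can be taken arbitrarily large, (ii) follows, and \eqref{Theta} gives \eqref{mom}. In particular, $\Psi_t$ and $\Psi_t^{-1}$ are locally $\eta$-H\"older continuous for every $\eta<1$, uniformly in $t$.

\smallskip
\textbf{Step 5:} To prove uniqueness. Let $Y=B+\psi$ be a solution on $I$, where $\psi$ has finite $p$-variation and $p<2$. Put $\nu=\gamma\wedge(1/p)$ and
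\[
\varpi(s,t)=w(s,t)+\sup\sum_i|\psi_{t_i,t_{i+1}}|^{1/\nu},
\]
the supremum being taken over all partitions of $[s,t]$. This is a control \cite[Chapter 5]{FV}. Choose $\eta$ as in Step 3. Letting $\sigma\to0$ in \eqref{young} gives
\[
|\psi_t-\psi_s-A_{s,t}(\psi_s)|\le C\varpi(s,t)^{\nu(1+\eta)} .
\]
The points $y_s=\Psi_s^{-1}(\psi_s)$, $s\in I$, form a bounded set. The same estimate for the paths $\Psi(y_s)$ therefore holds uniformly in $s$:
\[
|\Psi_t(y_s)-\psi_s-A_{s,t}(\psi_s)|\le C\varpi(s,t)^{\nu(1+\eta)} .
\]
Subtract the two estimates and use the H\"older continuity of $\Psi_t^{-1}$. We obtain
\begin{equation}\label{const}
|y_t-y_s|=|\Psi_t^{-1}(\psi_t)-\Psi_t^{-1}(\Psi_t(y_s))|\le C\varpi(s,t)^{\nu\eta(1+\eta)} .
\end{equation}
The exponent is larger than one. Summing over partitions whose mesh tends to zero shows that $y$ is constant on $I$. Since $y_t=X_t^{-1}(Y_t)$, this is (iii). \qed

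\begin{remark}
When $\alpha>0$, the polygonal Euler--Maruyama method of \cite{WHLY} still converges on the critical line. Let $dX^n_t=b(t,X^n_{\kappa_n(t)})dt+dB_t$ with $X_0^n=x$ and $\kappa_n(t)=\lfloor nt/T\rfloor T/n$. The path $\psi=X^n-B$ satisfies $|\psi_{s,t}|\le Cw(s,t)$. Since $\theta<H\wedge1$, almost surely $|X^n_r-X^n_{\kappa_n(r)}|\le Cn^{-\theta}$. In place of \eqref{const} we therefore get
\[
|y_t-y_s|\le C\big[w(s,t)^{\gamma(1+\eta)}+n^{-\alpha\theta}w(s,t)\big]^\eta .
\]
Sum over $\lceil n^{1/(2\gamma-1)}\rceil$ intervals of equal $w$-length, apply $\Psi_t$, and take $\eta$ close to $1$. This gives $\sup_t|X_t(x)-X^n_t|=O(n^{-\alpha\theta+\varepsilon})$ almost surely, for every $\varepsilon>0$. We do not claim that this rate is optimal.
\end{remark}

\section{Proof of Theorem \ref{the1.3}}\label{sec4}
Write $\Lambda(t)=\log(e/t)$. For $\lambda\ge1$ we have $\|\sin(\lambda\,\cdot)\|_\alpha\le C\lambda^\alpha$. Hence the drift \eqref{ex} satisfies
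\[
\|b(t)\|_\alpha\le Ct^{H-1-\alpha H}\Lambda(t)^{-1}=Ct^{-\frac1q}\Lambda(t)^{-1},
\]
and the right-hand side belongs to $L^q(0,1)$. Moreover, $b$ is continuous in $x$ and $\|b(\cdot)\|_\infty$ is integrable. So $X(x)$ solves the ordinary integral equation, and
\begin{equation}\label{small}
|X_t(x)-x-B_t|\le\frac{t^H}{H\Lambda(t)} .
\end{equation}

Let $x>0$ be so small that $\tau=x^{1/H}<1$ and $H\Lambda(\tau)\ge4$. Put $Z_t=X_t(x)-X_t(0)$. By \eqref{small}, $x/2\le Z_\tau\le3x/2$. On $[\tau,1]$,
\[
\frac{dZ_t}{dt}=\frac{a_t}{t\Lambda(t)}Z_t,\qquad a_t=\int_0^1\cos\Big(\frac{X_t(0)+zZ_t}{t^H}\Big)dz .
\]
Since $|a_t|\le1$, we have $0<Z_t\le2x\Lambda(\tau)/\Lambda(t)\le2x(1+\log(t/\tau))$. Together with \eqref{small}, this gives
\[
\big|a_t-\cos(t^{-H}B_t)\big|\le\frac1{H\Lambda(t)}+2\Big(\frac\tau t\Big)^H\Big(1+\log\frac t\tau\Big).
\]
The integral of the right-hand side over $[\tau,1]$ against $dt/(t\Lambda(t))$ is bounded uniformly in $\tau$. Setting $t=e^{-z}$ and $O_z=e^{Hz}B_{e^{-z}}$, we arrive at
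\begin{equation}\label{logZ}
\Big|\log\frac{Z_1}{x}-\int_0^{\log(1/\tau)}\frac{\cos O_z}{1+z}dz\Big|\le C .
\end{equation}

By self-similarity, $O$ is a stationary Gaussian process. Its covariance tends to zero. For $H<1$ this follows from the bound $|\E B_sB_t|\le Cs^{1\wedge2H}$, valid for $s,t\in[0,1]$. For $H>1$ it follows by integrating that bound for the index $H-\lfloor H\rfloor$. Therefore $O$ is ergodic, and almost surely $z^{-1}\int_0^z\cos O_u\,du\to c_0$, where $c_0=\exp(-\E B_1^2/2)>0$.

After an integration by parts, the integral in \eqref{logZ} equals $(c_0+o(1))\log\log(1/x)$. This is the assertion. \qed

\section{Proof of Theorem \ref{the1.4}}\label{sec5}
Now $\alpha\in(0,1)$. We take $G=B$, $S=0$ and $f=1+\|b(\cdot)\|_\alpha$. By \eqref{weak}, $|\{f>\lambda\}|\le C\lambda^{-q}$ for all $\lambda>0$. Since $\rho<q$, integration of the distribution function gives
\begin{equation}\label{morrey}
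\langle f\rangle_{s,t}\le K(t-s)^{-\frac1q}\quad\text{for all }s<t .
\end{equation}
The weak type $(1,1)$ inequality for the maximal function and \eqref{weak} give
\begin{equation}\label{Ftail}
|\{F>\lambda\}|\le C\lambda^{-\rho}\int_{\{f>\lambda/2\}}f(r)^\rho dr=o(\lambda^{-q}),\qquad\lambda\to\infty .
\end{equation}
In this section constants may depend on $f$.

\smallskip
\textbf{Step 1:} To verify \eqref{D} for all adapted solutions. Let $\|c(t)\|_\alpha\le f(t)$, and let $B+\varphi$ be an adapted solution of \eqref{sde} with drift $c$. The process $\varphi$ is bounded because $f$ is integrable. Using \eqref{best} as in Lemma \ref{lem2.3}, together with the H\"older continuity of $c$, we get
\[
D_m(s,t)\le C\int_s^tf(r)\big[\sqrt m(r-s)^H+D_m(s,r)\big]^\alpha dr .
\]
Fix $s<t$. Put $D^*=(t-s)^{-H}\sup_{s<r\le t}D_m(s,r)$ and $a=(t-s)^{1/q}\langle f\rangle_{s,t}$. Since $\int_s^tf\le a(t-s)^\theta$ and $\theta+\alpha H=H$, we have
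\[
D^*\le Ca(\sqrt m+D^*)^\alpha .
\]
By \eqref{morrey}, $a\le K$. As $\alpha<1$, it follows first that $D^*\le C\sqrt m$, and then that $D^*\le Ca\sqrt m$. This is \eqref{D}. Note that \eqref{D} is preserved under convex combinations.

\smallskip
\textbf{Step 2:} To truncate the drift. For large $\lambda$ define $\sigma$ by $\sigma^\alpha=\lambda^{1-q}$, and put $b^\lambda(t)=1_{\{f(t)\le\lambda\}}b_\sigma(t)$. Then $\|b^\lambda(t)\|_\alpha\le f(t)\wedge\lambda$, and
\begin{equation}\label{trunc}
\int_0^T\|b(t)-b^\lambda(t)\|_\infty dt\le C\sigma^\alpha\int_0^Tf(t)dt+C\int_{\{f>\lambda\}}f(t)dt\le C\lambda^{1-q}.
\end{equation}
Let $w_\lambda$ be given by \eqref{w} with $\ell=f\wedge\lambda$. We claim that
\begin{equation}\label{wl}
w_\lambda(0,T)=o(\log\lambda).
\end{equation}
Indeed, since $f\le F$ almost everywhere, \eqref{Ftail} gives
\[
\int_0^T\big[\ell^q+\ell F^{q-1}\big]dr\le2\int_0^T(F\wedge\lambda)^qdr+\lambda\int_{\{F>\lambda\}}F^{q-1}dr=o(\log\lambda).
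\]
For the remaining term, split the integral at $r=\lambda^{-q}$ and use H\"older's inequality:
\[
\int_0^T\ell(r)r^{-\theta}dr\le q+\|\ell\|_{L^q}\big(\log(T\lambda^q)\big)^\theta=o(\log\lambda).
\]

\smallskip
\textbf{Step 3:} To compare solutions. The drift $b^\lambda$ is bounded and Lipschitz in space, so it has a strong solution $X^\lambda$ starting from $x$. Let $Y$ be any adapted solution starting from $x$ whose drift $c$ is either $b$ or $b^{\lambda'}$ with $\lambda'\ge\lambda$. The difference $Z=Y-X^\lambda$ solves
\[
dZ_t=(dL_t)Z_t+(c-b^\lambda)(t,Y_t)dt,\qquad L_t=\int_0^1\!\!\int_0^t\nabla b^\lambda\big(r,zY_r+(1-z)X_r^\lambda\big)dr\,dz .
\]
By Step 1, Lemma \ref{lem2.4} and Minkowski's inequality, $L$ satisfies the hypothesis of Lemma \ref{lem2.5} with $w=w_\lambda$. The constant there is independent of $\lambda$ and $Y$. Variation of constants, \eqref{trunc}, \eqref{N} and \eqref{wl} now give
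\[
\sup_{t\le T}|Z_t|\le C_2e^{C_2N}\lambda^{1-q},\qquad\E N\le C(1+w_\lambda(0,T))=o(\log\lambda).
\]
By Markov's inequality,
\[
\mathbb P\Big(\sup_{t\le T}|Y_t-X_t^\lambda|>C_2\lambda^{\frac{1-q}2}\Big)\le\frac{2C_2\,\E N}{(q-1)\log\lambda}\longrightarrow0\quad\text{as }\lambda\to\infty,
\]
uniformly in the choice of $Y$.

Taking $Y=X^{\lambda'}$ shows that $X^\lambda$ converges in probability, uniformly on $[0,T]$. The limit $X$ is adapted to the completed filtration of $B$. It solves \eqref{sde} by \eqref{trunc} and dominated convergence. Finally, taking for $Y$ an arbitrary adapted solution of \eqref{sde} shows that $Y=X$ almost surely. \qed

\end{document}
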